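# The Bass–Root martingale beyond convex costs, and an explicit formula for its speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beiglböck, Cox, Huesmann and Källblad proved that the Bass–Root measure-valued martingale minimises every increasing convex function of the total speed. We show that, up to universal constants, it minimises every increasing function. We also compare all quantiles of the speed, with a factor of sharp order. Both statements are false for ordinary Skorokhod embeddings. We then determine the law of the optimal speed, up to a universal factor, by an explicit formula in the target measure. This gives two-sided estimates for Root's barrier and an explicit necessary and sufficient condition for Skorokhod embedding in bounded time.

## 1. Introduction

### 1.1 Setting

A *measure-valued martingale* (MVM) is an adapted process $\xi$ of probability measures on $\mathbb R$ with finite first moment such that $\xi_t(f)=\int f\,d\xi_t$ is a martingale for every bounded continuous $f$. Let $\mathcal M(\mu)$ be the class of MVMs, on any filtered space satisfying the usual conditions, that start at $\mu$, are continuous in the Wasserstein metric $\mathcal W_1$, and terminate, meaning that $\xi_t\to\delta_Z$ for some random $Z$. Then $\xi_t=\operatorname{Law}(Z\mid\mathcal F_t)$.

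Following [1], the *speed* $[\xi]$ is the smallest increasing process dominating the brackets of all martingales
$$\sum_i\big(\xi_{t\wedge T_{i+1}}(f_i)-\xi_{t\wedge T_i}(f_i)\big).$$
Here $T_i\uparrow\infty$ are stopping times and $f_i$ is an $\mathcal F_{T_i}$-measurable 1-Lipschitz function. For a Borel function $\rho\in L^1(\mu)$, the *$\rho$-speed* is $[\xi]^\rho=[\rho_\#\xi]$.

Put $\lambda=\rho_\#\mu$. Subtracting a constant from $\rho$, we assume that $\lambda$ is centred. We exclude the trivial case $\lambda=\delta_0$. Let $B$ be a Brownian motion started at $0$. We use the following classical result.

**Root–Rost theorem** ([2, 3]; see [6, Theorem 1] for this generality). *There is a lower semicontinuous $r:\mathbb R\to[0,\infty]$ such that $\tau=\inf\{t\ge0:t\ge r(B_t)\}$ is finite, $B_\tau\sim\lambda$, and $(B_{t\wedge\tau})$ is uniformly integrable. For every $t\geq0$, this $\tau$ minimises $\mathbb E(\tau-t)_+$ among uniformly integrable embeddings of $\lambda$.*

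The variable $B_{\tau+1}-B_\tau$ is atomless and independent of $B_\tau$. Using it to sample from the disintegration of $\mu$ along $\rho$, choose $Z^*\sim\mu$ with $\rho(Z^*)=B_\tau$. Define
$$\xi^*_t=\operatorname{Law}(Z^*\mid\mathcal F^B_t).$$
If $\rho$ has an inverse $\kappa$ on a set of full $\mu$-measure, then $Z^*=\kappa(B_\tau)$. In the setting of [1], $\xi^*$ is therefore the canonical-time Bass–Root MVM.

### 1.2 Previous results

The Bass–Root optimality theorem [1, §6.4] assumes that $\mu$ and $\lambda$ are atomless and that $\rho$ is increasing. It states that $\xi^*$ minimises $\mathbb EF([\xi]^\rho_\infty)$ over $\mathcal M(\mu)$ for every increasing **convex** $F$. The proof applies Rost's theorem to the single martingale $\xi(\rho)$. It does not treat non-convex costs or evaluate the minimum. I know of no later strengthening.

Root's barrier is characterised implicitly by an obstacle problem [4, 5] and, under further assumptions, by an integral equation [6]. Bayraktar and Bernhardt [7] proved that it is finite and continuous for atomless laws with density locally bounded below. Eldan [8] obtained bounds on embedding times, notably for log-concave laws.

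For embedding in *bounded* time, Ankirchner and Strack [9] and Ankirchner, Hobson and Strack [10] gave necessary conditions and separate sufficient conditions. The authors of [10] name the difficulty of analysing Root's barrier as their reason for not seeking a single criterion. Bayraktar, Zhang and Zhou [11] gave an abstract dual criterion of Strassen type. I know of no previous explicit criterion.

### 1.3 New results

Throughout, $C$ denotes a universal constant that may change from line to line. We do not optimise constants. For a random variable $\sigma\geq0$, write $\mathsf Q_\alpha(\sigma)=\inf\{t:\mathbb P(\sigma\le t)\ge\alpha\}$.

**Theorem 1 (all increasing costs).** *Let $\mu$ be any law with finite first moment and let $\rho\in L^1(\mu)$. Then $\xi^*\in\mathcal M(\mu)$ and $[\xi^*]^\rho_\infty=\tau$. For every $\xi\in\mathcal M(\mu)$, with $\sigma=[\xi]^\rho_\infty$, the following hold.*

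*(a) $\mathbb EF(\tau)\le\mathbb EF(\sigma)$ for every increasing convex $F$.*

*(b) For every $t>0$,*
$$\mathbb P(\tau>Ct)\le22\,\mathbb P(\sigma>t).$$
*Hence $\mathbb EF(\tau/C)\le22\,\mathbb EF(\sigma)$ for every nondecreasing $F\ge0$.*

*(c) For every $\alpha\in(0,1)$,*
$$\mathsf Q_\alpha(\tau)\le C\log(e/\alpha)\,\mathsf Q_\alpha(\sigma).$$

Part (a) is the theorem of [1] without its assumptions on $\mu$ and $\rho$, and this extension is routine. The new content is (b) and (c). In Section 6 we show that the logarithm in (c) has the optimal order, that an exact minimiser for all increasing costs need not exist, and that (b) and (c) fail for ordinary embedding times.

To state the formula, let
$$H(y)=\lambda((y,\infty)),\qquad q(u)=\inf\{y:H(y)\le u\}.$$
The function $q$ is nonincreasing and right-continuous, and it maps Lebesgue measure on $(0,1)$ to $\lambda$. For $0<u\le\frac12$, set $x=q(u)$ and
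$$
\begin{aligned}
m(u)&=\frac1u\int_x^\infty H(y)\,dy,\\
A(u)&=\int_0^{x_+}\frac{x-y}{1+\log(H(y)/u)}\,dy,\\
L(u)&=\int_{\mathbb R}|y-x|\,\log_+\frac{u}{2|H(y)-u|}\,dy,
\end{aligned}
$$
with $\log_+(u/0)=\infty$. Define
$$S_\lambda(u)=m(u)^2+A(u)+L(u).$$
For $u>\frac12$, put $S_\lambda(u)=S_{\check\lambda}(1-u)$, where $\check\lambda$ is the reflection of $\lambda$ in $0$. The three terms measure the mean overshoot beyond $x$, the time needed to carry mass out to $x$, and the delay caused by intervals of small mass near $x$.

**Theorem 2 (the optimal speed).** *There is a function $\theta$ on $(0,1)$ whose law under Lebesgue measure is that of $\tau$, and such that*
$$C^{-1}S_\lambda(u)\le\theta(u)\le CS_\lambda(u)\qquad\text{for a.e. }u.$$
*If $\lambda$ is atomless, then $\theta=r\circ q$ a.e., so this is a two-sided estimate for Root's barrier. For arbitrary $\lambda$ and every nondecreasing $F\ge0$,*
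$$\int_0^1F(S_\lambda(u)/C)\,du\le\mathbb EF([\xi^*]^\rho_\infty)\le\int_0^1F(CS_\lambda(u))\,du.$$

**Corollary 3 (bounded embeddings).** *A centred law $\lambda$ can be embedded in Brownian motion by a bounded stopping time if and only if $\sup_uS_\lambda(u)<\infty$. The least possible time bound lies between $C^{-1}\sup S_\lambda$ and $C\sup S_\lambda$.*

Section 3 bounds Root's time from above by $S_\lambda$. Section 4 bounds the speed of every MVM from below by the same function.

## 2. Preliminaries

### 2.1 Reduction to $\rho=\mathrm{id}$

Doob's maximal inequality gives two continuity facts.

First, if $\xi\in\mathcal M(\mu)$ and $f\in L^1(\mu)$, then $\xi(f)$ has a continuous version. To see this, approximate $f$ in $L^1(\mu)$ by bounded Lipschitz functions.

Second, if $Y$ is integrable and all martingales $\mathbb P(Y\in E\mid\mathcal F_t)$ are continuous, then $\operatorname{Law}(Y\mid\mathcal F_t)$ has a $\mathcal W_1$-continuous version. To see this, approximate $Y$ by simple functions $Y_n$ of $Y$. The distance between the conditional laws is at most $\mathbb E[|Y-Y_n|\mid\mathcal F_t]$.

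Thus $\xi^*\in\mathcal M(\mu)$, and $\rho_\#\xi\in\mathcal M(\lambda)$ for every $\xi\in\mathcal M(\mu)$. Moreover, $\rho_\#\xi^*$ is the Root MVM $\xi^R_t=\operatorname{Law}(B_\tau\mid\mathcal F^B_t)$. We may therefore assume that $\mu=\lambda$ and $\rho=\mathrm{id}$.

The next lemma is essentially in [1]. We include a proof that allows atoms, using the monotonicity of Root's embedding from [12].

**Lemma 4.** $[\xi^R]_t=t\wedge\tau$.

*Proof.* For Lipschitz $g$, write $\xi^R_t(g)=\lambda(g)+\int_0^tK^g\,dB$. Then $K^g$ is linear in $g$, and $K^{\mathrm{id}}=1_{[0,\tau]}$.

Suppose $g$ is also bounded and nondecreasing. Let $v(t,z)$ be the expectation of $g$ at the point where Brownian motion started from $(t,z)$ hits the barrier. Run two such motions from $(t,z)$ and $(t,z')$, and let them coalesce on meeting. Their order is preserved, because a point where one has stopped is absorbing from then on. So $v(t,\cdot)$ is nondecreasing. Off the barrier, $v$ is space-time harmonic and hence smooth. Thus $K^g_t=\partial_zv(t,B_t)1_{\{t<\tau\}}\ge0$.

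Convergence of terminal values in $L^1$ implies convergence of the integrands in $L^2(dt)$, in probability. By truncation, $K^g\ge0$ for every nondecreasing Lipschitz $g$.

If $f$ is 1-Lipschitz, then $\mathrm{id}\pm f$ are nondecreasing, so $|K^f|\le1_{[0,\tau]}$. The bound extends to the random functions $f_i$ in the definition of speed: normalise $f_i(0)=0$ and approximate locally uniformly by finitely valued random 1-Lipschitz functions. Hence $[\xi^R]_t\le t\wedge\tau$, and $f=\mathrm{id}$ gives equality. ∎

### 2.2 Root's embedding in quantile coordinates

For $t\in[0,\infty]$, let $X_t=B_{t\wedge\tau}$. Let $\lambda_t$ be its law and $q_t$ the corresponding nonincreasing quantile function, so that $q_\infty=q$. For finite $t$, the sets $R_t=\{z:r(z)\le t\}$ are closed and increasing, and $\{\tau\le t\}=\{X_t\in R_t\}$. Put
$$c_t(z)=\mathbb E(X_t-z)_+,\qquad G_t(v)=\int_0^vq_t=\inf_z\big(c_t(z)+vz\big)\quad(0<v\le1).\tag{1}$$
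For $v<1$ the infimum is attained at $z=q_t(v)$. Both $c_t$ and $G_t$ are nondecreasing in $t$. The function $c$ is jointly continuous, and $c_t(z)\ge(-z)_+$.

If $z\in R_t$, then $X$ can neither cross nor leave $z$ after time $t$. Uniform integrability gives
$$c_t(z)=c_\infty(z)\qquad(z\in R_t).\tag{2}$$

Itô's formula applied to $\int\varphi(z)(\,\cdot-z)_+\,dz$, for $\varphi\in C_c(\mathbb R)$, gives the identity of measures
$$\mathbb P(X_t\in dz,\ \tau>t)\,dt=2\,d_tc_t(z)\,dz.\tag{3}$$
Also $\partial_{zz}c_t=\lambda_t$. Hence $\partial_tc=\frac12\partial_{zz}c$ on the open set $\{0<t<r(z)\}$, in distributions and therefore classically. These are the standard facts behind the obstacle problem of [4, 5].

Say that $v\in(0,1)$ is *frozen at time $t$* if $q_t(v)\in R_t$. Let $\theta(v)$ be the infimum of such times.

**Lemma 5.** *If $v$ is frozen at time $t$, then $q_s(v)=q_t(v)$ for all $s\in[t,\infty]$, so $v$ stays frozen. The function $\theta$ has the law of $\tau$. If $\lambda$ is atomless, then $\theta=r\circ q$ a.e.*

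*Proof.* Let $z=q_t(v)\in R_t$. Then $\mathbb P(X_s>z)\le\mathbb P(X_t>z)\le v$. For $y<z$,
$$\mathbb P(X_s>y)\ge\mathbb P(X_t\ge z)+\mathbb P(y<X_t<z,\ X_s>y).$$
The first term is at least $v$. If it equals $v$, then $\mathbb P(y<X_t<z)>0$, and the martingale property makes the second term positive. So $\mathbb P(X_s>y)>v$, and $q_s(v)=z$.

The set of points not frozen at time $t$ decreases in $t$ and has measure $\mathbb P(X_t\notin R_t)=\mathbb P(\tau>t)$. This identifies the law of $\theta$.

The first assertion gives $\theta\ge r\circ q$. If $\lambda$ is atomless, then $\tau=r(B_\tau)$ a.s. [6, Lemma 1]. The two functions then have the same law, so they agree a.e. ∎

Under reflection, $q_t(v)$ becomes $-q_t(1-v)$, except at countably many $v$. Using rational $t$, we see that $\theta(v)$ becomes $\theta(1-v)$ a.e. It therefore suffices to study $u\le\frac12$.

### 2.3 An equivalent form of $S_\lambda$

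Fix $u\le\frac12$, and write $x=q(u)$ and $m=m(u)$. For $k\ge0$ let
$$p_k=\min(1,ue^{2^k}),\qquad y_k=q(p_k)_+,$$
with $y_k=0$ if $p_k=1$. For $0<\delta\le u/2$ let $w(\delta)=q(u-\delta)-q(u+\delta)$. Define
$$\Sigma=\sum_{k\ge0}2^{-k}(x_+-y_k)^2,\qquad\Lambda=\int_0^{u/2}w(\delta)^2\,\frac{d\delta}\delta.$$
Then
$$2A(u)\le\Sigma\le8A(u),\qquad2L(u)\le\Lambda\le4L(u).\tag{4}$$

For the first pair, write
$$\Sigma=2\int_0^{x_+}(x-y)\sum_{k:\,y_k\le y}2^{-k}\,dy.$$
For $0<y<x$, the condition $y_k\le y$ means $2^k\ge a$, where $a=\log(H(y)/u)>0$. So the inner sum lies between $1/(1+a)$ and $4/(1+a)$.

For the second pair, use $\log_+\frac u{2a}=\int_0^{u/2}1_{\{a<\delta\}}\frac{d\delta}\delta$ and Fubini's theorem to get
$$2L(u)=\int_0^{u/2}\Big[(q(u-\delta)-x)^2+(x-q(u+\delta))^2\Big]\frac{d\delta}\delta.$$

Thus $S_\lambda(u)$ is comparable to $m^2+\Sigma+\Lambda$.

## 3. The upper bound for Root's time

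The following lemma estimates how fast Root's embedding moves mass to the right, whatever the shape of the barrier.

**Lemma 6.** *Let $y<y'$, $0<p<1$ and $s>0$. Suppose that $c_t(z)\ge p(y-z)_+$ and $c_\infty(z)\ge p(y'-z)_+$ for all $z$. Then, for all $z$,*
$$c_{t+s}(z)\ge p\,\mathbb P(B_s>y'-y)\,(y'-z)_+.$$

*Proof.* Put $d=y'-y$. For $0\le h\le s$ and $z\le y'$, define
$$
\begin{aligned}
V(h,z)&=p\,\mathbb E\big[(y+B_h-z)_+-(y+B_h-2y'+z)_+\big]\\
&=p\int_0^{y'-z}\big[\mathbb P(B_h>d-a)+\mathbb P(B_h>d+a)\big]\,da.
\end{aligned}
$$
The first line shows that $V$ solves the heat equation and that $V(0,z)=p(y-z)_+$. The second shows that
$$p\,\mathbb P(B_h>d)(y'-z)\le V(h,z)\le p(y'-z).$$

Let $D(h,z)=c_{t+h}(z)-V(h,z)$. Then $D\geq0$ when $h=0$ or $z=y'$. By (2), $D\ge0$ when $z\in R_{t+h}$. Since $p<1$, also $D\geq0$ for all sufficiently negative $z$, uniformly in $h$. At all remaining points $D$ solves the heat equation.

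For $\varepsilon>0$, a negative minimum of $D+\varepsilon h$ would therefore occur at a point where $(\partial_h-\frac12\partial_{zz})(D+\varepsilon h)$ is both nonpositive and equal to $\varepsilon$. This is impossible, so $D\ge0$. Take $h=s$. ∎

**Proposition 7.** *For every $u\le\frac12$ we have $\theta(u)\le CS_\lambda(u)$. Moreover,*
$$w(u/2)^2\le256\,(m^2+\Sigma).\tag{5}$$

*Proof.* Let $\ell=(m^2+\Sigma)^{1/2}$. It is finite. It is also positive: $\Sigma=0$ forces $x\le0$, and then $m=0$ would force $\lambda=\delta_0$.

**Step 1: mass arrives near $x$.** We claim that
$$c_t(z)\ge2u(x-3\ell-z)\qquad\text{for all }z\text{ and all }t\ge8\ell^2.\tag{6}$$
If $x\le0$, this follows from $c_t(z)\ge(-z)_+$. Assume $x>0$. Put
$$s_k=2^{2-k}(y_k-y_{k+1})^2,\qquad t_k=\sum_{j\ge k}s_j.$$
We prove by downward induction that
$$c_{t_k}(z)\ge p_{k-1}(y_k-z)_+\qquad(k\ge3).$$
This holds when $y_k=0$, and so for all large $k$. Suppose it holds for $k+1$. If $y_k=y_{k+1}$, there is nothing to prove.

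Otherwise $y_k>0$, so $p_k<1$ and $\lambda([y_k,\infty))\ge p_k$. Apply Lemma 6 with $y=y_{k+1}$, $y'=y_k$, $p=p_k$ and $s=s_k$. The elementary bound $\mathbb P(B_1>a)\ge e^{-2-a^2}$ gives
$$\mathbb P(B_{s_k}>y_k-y_{k+1})\ge e^{-2-2^{k-2}}\ge e^{-2^{k-1}}=p_{k-1}/p_k.$$
This completes the induction. Since $t_3\le8\Sigma$, $(x-y_3)^2\le8\Sigma$ and $p_2\ge2u$, we obtain (6).

**Step 2: a point freezes on each side of $u$.** Let $t\in[8\ell^2,\infty]$. By (1), (6) and $c_\infty(x)=um$,
$$G_t(2u)\ge2u(x-3\ell),\qquad G_t(v)\le u\ell+vx\quad\text{for all }v.$$
As $q_t$ is nonincreasing,
$$q_t(u/2)\le\frac2uG_t(u/2)\le x+2\ell,$$
$$q_t(3u/2)\ge\frac2u\big(G_t(2u)-G_t(3u/2)\big)\ge x-14\ell.$$
Taking $t=\infty$ proves (5).

Let $J=[x-14\ell,x+2\ell]$. For $v\in[u/2,3u/2]$ we have $q_t(v)\in J$ and
$$c_t(q_t(v))=G_t(v)-vq_t(v)\le22u\ell.$$
Let $n(t)$ be the measure of the set of $v\in[u/2,3u/2]$ not frozen at time $t$. By (3),
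$$
\begin{aligned}
\int_{8\ell^2}^\infty n(t)\,dt
&\le\int_0^\infty\mathbb P\big(\tau>t,\ X_t\in J,\ c_t(X_t)\le22u\ell\big)\,dt\\
&=2\int_J\int_0^\infty1_{\{c_t(z)\le22u\ell\}}\,d_tc_t(z)\,dz
\ \le\ 704\,u\ell^2.
\end{aligned}
$$
The last step uses that $t\mapsto c_t(z)$ is continuous, nonnegative and nondecreasing.

Since $n$ is nonincreasing, $n(1500\ell^2)<u/2$. So at time $1500\ell^2$, both $(u/2,u)$ and $(u,3u/2)$ contain a frozen point.

**Step 3: the frozen points close in on $u$.** Let $\delta\le u/2$. Suppose that $v_1\in(u-\delta,u)$ and $v_2\in(u,u+\delta)$ are frozen at time $t$. Put $s=2w(\delta)^2$. We show that at time $t+s$ both $(u-\delta/2,u)$ and $(u,u+\delta/2)$ contain a frozen point.

By Lemma 5, $a=q(v_2)$ and $b=q(v_1)$ lie in $R_t$. Also
$$b-a\le w(\delta),\qquad \mathbb P(a<X_t<b)\le2\delta.$$
If $v\in(v_1,v_2)$ is not frozen at time $t+s$, then $q_{t+s}(v)\in(a,b)\setminus R_{t+s}$. There are no such $v$ if $a=b$. Otherwise their measure is at most
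$$\mathbb P(\tau>t+s,\ a<X_{t+s}<b)\le2\delta\,\frac{(b-a)^2}{4s}\le\frac\delta4.$$
Indeed, on this event $B$ stays in $(a,b)$ throughout $[t,t+s]$, and the expected exit time from $(a,b)$ is at most $(b-a)^2/4$.

Each of the two intervals of length $\delta/2$ either contains one of $v_1,v_2$ or is contained in $(v_1,v_2)$. In both cases it contains a frozen point.

Iterate from $\delta=u/2$, and put
$$T=1500\ell^2+2\sum_{j\ge1}w(2^{-j}u)^2\le2012\,\ell^2+\frac{2\Lambda}{\log2}.$$
The inequality uses (5) and the monotonicity of $w$. If $T<\infty$, there are points $v_n\downarrow u$ frozen at time $T$. Since $q_T$ is right-continuous and $R_T$ is closed, $u$ is frozen at time $T$. By (4), $\theta(u)\le CS_\lambda(u)$. ∎

## 4. The lower bound for every MVM

We first prove three restrictions on laws embedded in bounded time. Part (c) is a multiscale version of the idea, used in [9, 10], that Brownian motion trapped in an interval forces the target law to charge that interval.

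**Lemma 8.** *Let $W$ be a Brownian motion from $0$ in some filtration. Let $T>0$, let $\zeta\le T$ be a stopping time, and let $\nu$ be the law of $W_\zeta$. Let $p>0$.*

*(a) For $z\ge0$,*
$$\nu([z+4\sqrt T,\infty))\le\tfrac14\nu((z,\infty)),\qquad\int(y-z)_+\,\nu(dy)\le6\sqrt T\,\nu((z,\infty)).$$

*(b) Let $z_{-1}\ge z_0\ge z_1\ge\dots\ge0$. Suppose that $\nu([z_{-1},\infty))\ge p$ and that $\nu((z_k,\infty))\le4pe^{2^k}$ for all $k\ge0$. Then*
$$\sum_{k\ge0}2^{-k}(z_{-1}-z_k)^2\le300\,T.$$

*(c) Let $I_0\supset I_1\supset\cdots$ be bounded open intervals with $\nu(I_j)\le p\,16^{-j-1}$. Suppose that $W$ hits the midpoint of $I_0$ by time $\zeta$ with probability at least $p$. Then*
$$\sum_j|I_j|^2\le128\,T.$$

*Proof.* (a) Let $\pi$ be the probability of hitting $z+2\sqrt T$ by time $\zeta$. Given this event, Chebyshev's inequality shows that $W_\zeta\in(z,z+4\sqrt T)$ with probability at least $3/4$. Hence
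$$\nu([z+4\sqrt T,\infty))\le\pi/4,\qquad\nu((z,z+4\sqrt T))\ge3\pi/4.$$
This gives the first inequality. Iterating it and integrating the tail gives the second, with constant $16/3$.

(b) By Doob's inequality and (a), the level $z_k+\sqrt T$ is hit by time $\zeta$ with probability at most $24pe^{2^k}$. Put $\Delta_k=z_{k-1}-z_k$ and $d_k=(\Delta_k-\sqrt T)_+$.

If $d_k>0$, let $E_k$ be the event that $z_k+\sqrt T$ is hit by time $\zeta$ and that $W$ reaches $z_{k-1}$ within time $d_k^2/(10\cdot2^k)$ of that first hit. We have $\mathbb P(\sup_{s\le h}B_s\ge d)\le e^{-d^2/(2h)}$. So the strong Markov property gives
$$\sum_k\mathbb P(E_k)\le24p\sum_{k\ge0}e^{-4\cdot2^k}<p.$$
With positive probability, therefore, $W$ hits $z_{-1}$ by time $\zeta$ and no $E_k$ occurs. On this event, the first passages from $z_k+\sqrt T$ to $z_{k-1}$ occupy disjoint subintervals of $[0,T]$. Thus $\sum2^{-k}d_k^2\le10T$, and so $\sum2^{-k}\Delta_k^2\le24T$.

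Finally,
$$2^{-k/2}(z_{-1}-z_k)=\sum_{j=0}^k2^{-(k-j)/2}\,2^{-j/2}\Delta_j.$$
Young's convolution inequality bounds the required sum by $(1-2^{-1/2})^{-2}\,24T\le300T$.

(c) Discard any empty intervals. Let $a_j$ be the midpoint of $I_j$ and $l_j$ its length. If $I_j$ is the last interval, put $a_{j+1}=a_j$.

Consider the following manoeuvre for Brownian motion started at $a_j$. If $a_{j+1}\le a_j$, it hits $a_j+l_j/4$ and then $a_{j+1}$, without leaving $I_j$. If $a_{j+1}>a_j$, use $a_j-l_j/4$ instead. By the gambler's ruin formula, the manoeuvre has probability at least $\frac23\cdot\frac14=\frac16$. The probability of completing its first leg within time $l_j^2/128$ is at most $e^{-4}<\frac1{24}$. So with probability at least $\frac18$ the manoeuvre succeeds and lasts at least $l_j^2/128$. Call this a *slow success*.

Let $\Gamma_j$ be the event that, by time $\zeta$, the process $W$ has hit $a_0$ and, starting from that first hit, has completed slow successes in $I_0,\dots,I_{j-1}$ consecutively. If $\Gamma_j$ occurs and the next manoeuvre is a slow success, then either $\Gamma_{j+1}$ occurs or $W_\zeta\in I_j$. The strong Markov property gives
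$$\mathbb P(\Gamma_{j+1})\ge\tfrac18\mathbb P(\Gamma_j)-\nu(I_j).$$
By induction, $\mathbb P(\Gamma_j)\ge p\,16^{-j}>0$. On $\Gamma_j$ we have $\sum_{i<j}l_i^2/128\le\zeta\le T$, which proves the claim. ∎

**Proposition 9.** *Let $\xi\in\mathcal M(\lambda)$, $T>0$ and $\varepsilon=\mathbb P([\xi]_\infty>T)$. Then $S_\lambda\le CT$ outside a set of Lebesgue measure at most $22\varepsilon$. If $\varepsilon=0$, then $S_\lambda\le CT$ everywhere.*

*Proof.* Let $\xi_\infty=\delta_Z$. For a 1-Lipschitz $f$, stop $\xi(f)$ when its bracket first exceeds $T$, and call the terminal value $N^f$. Then $N^f=f(Z)$ on $\{[\xi]_\infty\le T\}$. By the Dambis–Dubins–Schwarz theorem, Lemma 8 applies to the law of $N^f-\lambda(f)$.

Let $\nu$ be the law of $N^{\mathrm{id}}$, and let $\eta=\mathbb P(N^{\mathrm{id}}\in\cdot\,,\ [\xi]_\infty>T)$. The measure $\eta$ has mass $\varepsilon$, and for every Borel set $E$,
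$$\lambda(E)-\varepsilon\le\nu(E)\le\lambda(E)+\eta(E).\tag{7}$$

Call $u\in(0,\frac12]$ *good* if $u\ge8\varepsilon$ and
$$\eta(\{y:|H(y)-u|\le\delta\})\le2\delta\qquad\text{for all }\delta>0.\tag{8}$$
By the Hardy–Littlewood weak-type inequality for the measure $H_\#\eta$, condition (8) fails on a set of measure at most $3\varepsilon$. So the points of $(0,\frac12]$ that are not good have measure at most $11\varepsilon$, and there are none if $\varepsilon=0$. Fix a good $u$ and put $p=u/2$.

*The term $m$.* Take $f(y)=(y-x)_+$ and $N=N^f$. Then $N\ge0$, $\mathbb EN=um$, and
$$\mathbb P(N>0)\le u+\varepsilon\le\tfrac98u\le\tfrac9{16}.$$
By Lemma 8(a) with $z=0$,
$$\tfrac7{16}um\le\mathbb E(um-N)_+=\mathbb E(N-um)_+\le6\sqrt T\cdot\tfrac98u.$$
Hence $m\le16\sqrt T$.

*The term $\Sigma$.* It vanishes if $x\le0$. If $x>0$, then (7) gives
$$\nu([x,\infty))\ge u-\varepsilon\ge p,\qquad\nu((y_k,\infty))\le ue^{2^k}+\varepsilon\le4pe^{2^k}.$$
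Lemma 8(b) yields $\Sigma\le300T$.

*The term $\Lambda$.* Put $\delta_j=16^{-j}u/128$ and $I_j=(q(u+\delta_j),q(u-\delta_j))$. Then $\lambda(I_j)\le2\delta_j$, and $|H-u|\le\delta_j$ on $I_j$. By (7) and (8),
$$\nu(I_j)\le4\delta_j=p\,16^{-j-1}.$$
If $I_0$ is nonempty, each of the two closed half-lines ending at its midpoint has $\nu$-mass at least $u-\delta_0-\varepsilon\ge p$. So the midpoint is hit with probability at least $p$, on whichever side of $0$ it lies. Lemma 8(c) gives $\sum_jw(\delta_j)^2\le128T$. This bound is trivial if $I_0$ is empty. Using (5) and the bounds on $m$ and $\Sigma$,
$$\Lambda\le(\log64)\,w(u/2)^2+(\log16)\sum_jw(\delta_j)^2\le CT.$$

By (4), $S_\lambda(u)\le CT$ at every good $u$. Applying the same argument to the reflected MVM handles $u>\frac12$. ∎

## 5. Proofs of the main results

### Proof of Theorem 2

By Lemma 5, Proposition 7 and reflection, it remains to prove $S_\lambda(u)\le C\theta(u)$ for $u\le\frac12$. Fix a finite $T>\theta(u)$.

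The time $\tau\wedge T$ is Root's embedding of $\lambda_T$, with barrier function $r\wedge T$. By Lemma 4, its MVM has total speed at most $T$. Denote the quantities of §2.3 for $\lambda_T$, at the same $u$, by $m_T,y^T_k,w_T,\Sigma_T,\Lambda_T$. Proposition 9 with $\varepsilon=0$ gives
$$m_T^2+\Sigma_T+\Lambda_T\le CT.$$

Since $u$ is frozen at time $T$, we have $q_T(u)=x\in R_T$. By (1) and (2), $m_T=m$ and $G_T(u)=G_\infty(u)$. As $G_T\le G_\infty$, it follows that
$$\int_u^v(x-q)\le\int_u^v(x-q_T)\qquad(0<v<1),\tag{9}$$
where the integrals are oriented.

Suppose $x>0$. If $p_{k+1}<1$, then $p_{k+1}\ge2p_k$. Taking $v=p_{k+1}$ in (9) and using monotonicity,
$$(p_{k+1}-p_k)\big(x-q(p_k)\big)\le p_{k+1}\big(x-q_T(p_{k+1})\big).$$
Therefore $x-y_k\le2(x-y^T_{k+1})$. This last inequality is trivial if $p_{k+1}=1$. Hence $\Sigma\le8\Sigma_T$, and this also holds when $x\le0$.

Adding (9) for $v=u-\delta$ and $v=u+\delta$ gives $\int_0^\delta w\le\int_0^\delta w_T$. Hence $w(\delta/2)\le2w_T(\delta)$, and by (5),
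$$\Lambda\le4\Lambda_T+(\log2)\,w(u/2)^2\le CT.$$
So $S_\lambda(u)\le CT$. Let $T\downarrow\theta(u)$. ∎

### Proof of Corollary 3

A bounded embedding is uniformly integrable. By Rost's theorem, an embedding bounded by $T$ therefore exists if and only if $\tau\le T$ a.s.

Theorem 2 gives $\tau\le C\sup S_\lambda$ a.s. Conversely, if $\tau\le T$ a.s., then Lemma 4 and Proposition 9 give $\sup S_\lambda\le CT$. ∎

### Proof of Theorem 1(a) and (b)

The assertions about $\xi^*$ were proved in §2.1.

For (a), we argue as in [1]. We have $\sigma\ge\langle\xi(\mathrm{id})\rangle_\infty$. By Dambis–Dubins–Schwarz, this bracket is a uniformly integrable embedding time for $\lambda$. Rost's theorem now applies, since every increasing convex $F$ is a constant plus a positive mixture of the functions $(\,\cdot-t)_+$.

For (b), let $C_1$ and $C_2$ be the constants of Propositions 7 and 9. Then
$$\mathbb P(\tau>C_1C_2t)=|\{\theta>C_1C_2t\}|\le|\{S_\lambda>C_2t\}|\le22\,\mathbb P(\sigma>t).$$
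Taking limits gives the same comparison for all open or closed upper half-lines. Integrating over the level sets of $F$ gives the statement about costs. ∎

### Proof of Theorem 1(c)

We first show that the tail of $\tau$ decays at a definite rate beyond its median.

**Lemma 10.** *If $t>0$ and $\mathbb P(\tau>t)\le\frac12$, then for every $s>0$,*
$$\mathbb P(\tau>t+s)\le10\sqrt{t/s}\;\mathbb P(\tau>t).$$

*Proof.* We have $\lambda_t(R_t)\ge\frac12$ and $\mathbb EX_t^2\le t$. So $R_t$ meets $[-2\sqrt t,2\sqrt t]$. Let $d(y)=\operatorname{dist}(y,R_t)$.

Let $(a,b)$ be a component of $(0,\infty)\setminus R_t$. Either $a\in R_t$ or $a=0$, so $d(y)\le y-a+2\sqrt t$ on $(a,b)$. Moreover,
$$\int_{(a,b)}(y-a)\,\lambda_t(dy)\le8\sqrt t\,\lambda_t((a,b)).$$
This is immediate if $b-a\le4\sqrt t$. Otherwise the first inequality of Lemma 8(a) gives $\lambda_t((a,\infty))\le\frac43\lambda_t((a,b))$, and the second gives the claim.

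The negative half-line is symmetric, and $d(0)\le2\sqrt t$. Summing over components,
$$\mathbb E\,d(X_t)\le10\sqrt t\;\mathbb P(\tau>t).$$
Brownian motion avoids a point at distance $d$ for time $s$ with probability $\mathbb P(|B_s|<d)\le d/\sqrt s$. The Markov property at time $t$ finishes the proof. ∎

Now take a finite $T>\mathsf Q_\alpha(\sigma)$, so that $\varepsilon=\mathbb P(\sigma>T)\le1-\alpha$. It suffices to prove
$$\mathbb P\big(\tau>C\log(e/\alpha)\,T\big)\le\varepsilon.\tag{10}$$

Suppose $\varepsilon\le1/44$. By (b), $\mathbb P(\tau>t)\le22\varepsilon\le\frac12$ for $t=C_1C_2T$. Lemma 10 with $s=220^2t$ gives (10).

Suppose $\varepsilon>1/44$. Let $b=\int y_+\,d\lambda=\int y_-\,d\lambda>0$. The martingales $\xi(y_+)$ and $\xi(y_-)$ both start at $b$, and at least one of them ends at $0$. On $\{\sigma\le T\}$ both have bracket at most $T$. The exponential martingale inequality gives $\alpha\le2e^{-b^2/(2T)}$, that is,
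$$b^2\le2T\log(2/\alpha).$$
By Doob's inequality and the formula for the expected exit time from $(-a,a)$,
$$\mathbb P(\tau>t)\le\mathbb P\Big(\sup_s|X_s|\ge a\Big)+\mathbb P\Big(\sup_{s\le t}|B_s|<a\Big)\le\frac{2b}a+\frac{a^2}t.$$
With $a=200b$ and $t=100a^2$, the right side is $1/50<\varepsilon$. This proves (10). ∎

## 6. Sharpness and examples

**The logarithm in Theorem 1(c) is necessary.** Let $\mu=\lambda=N(0,1)$ and $\rho=\mathrm{id}$, so that $\tau=1$. Fix $t\in(0,1]$. Let $\lambda^1$ and $\lambda^0$ be $\lambda$ conditioned on $[-\sqrt t,\sqrt t]$ and on its complement, respectively. Then
$$p=\lambda([-\sqrt t,\sqrt t])\ge\sqrt t/3,\qquad\mathcal W_1(\lambda^0,\lambda^1)\le3.$$

Let $P$ be the process $p+B$ absorbed at $\{0,1\}$. Until absorption, put $\xi_s=P_s\lambda^1+(1-P_s)\lambda^0$. Afterwards, run the Root MVM of the surviving law. Then $\xi\in\mathcal M(\lambda)$, and in the first phase its speed grows at rate at most $9$.

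If $|B_s-s/t|<p/2$ for all $s\le t$, then $P$ is absorbed at $1$ by time $t$. By the Cameron–Martin formula and symmetry, this event has probability at least
$$e^{-1/(2t)}\,\mathbb P\Big(\sup_{s\le1}|B_s|<\tfrac16\Big).$$
The second phase then has expected speed at most $t$, so its speed is at most $2t$ with conditional probability at least $\frac12$. For a universal $c>0$, therefore,
$$\mathbb P([\xi]_\infty\le11t)\ge c\,e^{-1/(2t)}.$$
Thus for every small $\alpha$, some $\xi\in\mathcal M(\lambda)$ has $\mathsf Q_\alpha([\xi]_\infty)\le C/\log(e/\alpha)$, whereas $\mathsf Q_\alpha(\tau)=1$.

**Exact optimality for all increasing costs is impossible.** In the same example, an MVM minimising all increasing costs would minimise both $\mathbb E[\xi]_\infty$ and $\mathbb E([\xi]_\infty-1)_+$. Its total speed would then equal $1$ a.s. For small $t$, the MVM above has strictly smaller cost for $F=1_{(1/2,\infty)}$. So some loss is unavoidable once convexity is dropped.

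**Parts (b) and (c) fail for ordinary embeddings.** Let
$$\lambda=(1-\varepsilon)\delta_0+\tfrac\varepsilon2(\delta_{-1}+\delta_1).$$
Stop at time $0$ with probability $1-\varepsilon$, and otherwise on leaving $(-1,1)$. This is a uniformly integrable embedding $\zeta$ with $\mathbb P(\zeta>0)=\varepsilon$. Root's time is positive a.s., by Blumenthal's zero–one law. As $\varepsilon$ is arbitrary, neither (b) nor (c) holds with $\zeta$ in place of $\sigma$, for any universal constants.

Hence (b) and (c) cannot be deduced from the mean process alone. Our proofs use the nonlinear test functions $(y-x)_\pm$, which the speed of an MVM also controls.

**A sharp threshold for bounded embedding.** If $\lambda$ has compact support, then $m$ and $A$ are bounded, so only $L$ matters in Corollary 3. Let $\lambda$ have a symmetric continuous density on $[-1,1]$ that is positive except at $0$ and equals
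$$\exp\!\big(-|y|^{-2}\log^{-\beta}(1/|y|)\big)$$
near $0$. For small $h$, every interval $I\subset[-1,1]$ of length $h$ satisfies
$$\log(1/\lambda(I))=O\big(h^{-2}\log^{-\beta}(1/h)\big),$$
and this order is attained by $I=[0,h]$. So $\sup L<\infty$ if and only if $\int_0^{1/2} h^{-1}\log^{-\beta}(1/h)\,dh<\infty$. The law $\lambda$ therefore embeds in bounded time if and only if $\beta>1$.
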